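\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Gateways with arbitrary parameters]{Gateways between Laguerre and Meixner processes with arbitrary parameters: existence, rigidity and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

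\begin{abstract}
Kawamoto and Shibukawa found gateways, that is, Markov intertwinings, in both directions between Laguerre and Meixner processes with equal parameters.
We let the parameters of the two processes vary independently over all positive values.
Gateways that are injective on measures exist in both directions if and only if the numbers of particles agree; the inverse temperatures need not be related.
For two or more particles, we determine all interweaving relations.
Apart from one two-particle symmetry, they force the parameters to be equal, and they are the Kawamoto--Shibukawa kernels delayed by random times.
We also find the optimal exponential bound for the canonical correlations of an arbitrary gateway.
Its sharpness disproves a conjecture of Letac on Lancaster probabilities with gamma and negative binomial margins.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

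\subsection{Gateways between Laguerre and Meixner processes}
A Markov kernel $K$ intertwines two Markov semigroups $\{T_t\}_{t\ge0}$ and $\{T'_t\}_{t\ge0}$ if
\[
T_tK=KT'_t\qquad(t\ge0).
\]
Classical uses of such identities are found in \cite{RoP81,DiF90}.
In random matrix theory, they link particle systems of different sizes at a common inverse temperature \cite{RaS18,Ass19a,KaS25}.
Following Miclo and Patie \cite{MiP19}, we call $K$ a gateway when one state space is continuous and the other is discrete.
The subject of this paper is the set of all gateways between Laguerre and Meixner processes.

Let
\[
W^N=\{x\in\R^N\,;\,x_1\ge\dots\ge x_N\ge0\},\qquad \PP_N=W^N\cap\Z^N,
\]
and write $|x|=\sum_ix_i$ and $\delta=(N-1,\dots,1,0)$.
For $\theta,\alpha,\sigma>0$, put
\[
b=N\theta(\alpha+N-1),\qquad c=\frac{\sigma}{1+\sigma}.
\]
The Laguerre process at inverse temperature $2\theta$ lives on $W^N$ and has generator $B-E$, where
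\[
B=\sum_{i}(x_i\partial_i^2+\theta\alpha\,\partial_i)+2\theta\sum_{i\ne j}\frac{x_i}{x_i-x_j}\partial_i,
\qquad E=\sum_ix_i\partial_i .
\]
Precisely, $\{\sT_t\}_{t\ge0}$ is the unique Markov semigroup on $W^N$ that acts on symmetric polynomials as $e^{t(B-E)}$; see Proposition~\ref{p:semigroup}.
For $\theta\ge1/2$ this is the semigroup of the non-colliding diffusion used in \cite{KaS26}.
The stochastic equation for smaller $\theta$ is treated in \cite{Mal26} and will not be needed.
The invariant distribution is
\[
\sm(dx)\propto e^{-|x|}\prod_ix_i^{\theta\alpha-1}\prod_{i<j}(x_i-x_j)^{2\theta}\,dx .
\]

The Meixner process is a Markov chain on $\PP_N$, with semigroup $\{\bT_t\}_{t\ge0}$.
With $y=\lambda+\theta\delta$, the coordinate $\lambda_i$ increases and decreases by one at the respective rates
\[
\sigma(y_i+\theta\alpha)\prod_{j\ne i}\frac{y_i-y_j+\theta}{y_i-y_j},
\qquad
(1+\sigma)y_i\prod_{j\ne i}\frac{y_i-y_j-\theta}{y_i-y_j}.
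\]

Let $\Psi_\lambda$ be the Jack polynomials with parameter $\theta$, normalised by $\sum_{|\lambda|=n}\Psi_\lambda(x)=|x|^n/n!$.
Define
\[
\Lambda_\sigma(x,\lambda)=e^{-\sigma|x|}\Psi_\lambda(\sigma x),\qquad
\bmm=\sm\Lambda_\sigma,\qquad
\Lambda^*_\sigma(\lambda,dx)=\frac{\Lambda_\sigma(x,\lambda)}{\bmm(\lambda)}\sm(dx).
\]
The main theorem of Kawamoto and Shibukawa \cite[Theorem 1.1]{KaS26} states that, for $\theta\ge1/2$,
\begin{equation}\label{e:KS}
\sT_t\Lambda_\sigma=\Lambda_\sigma\bT_t,\qquad \bT_t\Lambda_\sigma^*=\Lambda_\sigma^*\sT_t .
\end{equation}
Earlier gateways of this kind are due to Borodin and Olshanski \cite{BoO13} and Miclo and Patie \cite{MiP19} for $N=1$, and to Assiotis \cite{Ass19b} for $\theta=1$.

\subsection{Gateways for arbitrary parameters}
In \eqref{e:KS} both processes have the same parameters.
From now on the Laguerre process has parameters $(N,\theta,\alpha)$ and the Meixner process has unrelated parameters $(N',\theta',\alpha',\sigma)$.
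A prime marks any object built from the second set.
We consider all Markov kernels $K:W^N\dashrightarrow\PP_{N'}$ and $J:\PP_{N'}\dashrightarrow W^N$ such that
\begin{equation}\label{e:gate}
\sT_tK=K\bT'_t,\qquad \bT'_tJ=J\sT_t\qquad(t\ge0),
\end{equation}
and call them \emph{forward} and \emph{backward} gateways.
The constant kernels $\bmm'$ and $\sm$ satisfy \eqref{e:gate}, so one has to specify how much information a gateway should carry.
We use three criteria.

First, a kernel $K$ is \emph{faithful} if $\mu K=0$ implies $\mu=0$ for finite signed measures $\mu$.
It is \emph{Feller} if it preserves continuous functions vanishing at infinity.
The applications in \cite{KaS26} rest on these two properties of $\Lambda_\sigma$.

Secondly, following \cite{MiP21}, a pair $(K,J)$ of gateways is an \emph{interweaving relation} with warm-up time $\tau$ if
\[
KJ=\sT_\tau:=\int_{[0,\infty)}\sT_t\,\mathbb{P}(\tau\in dt),
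\]
where $\tau$ is a random variable with values in $[0,\infty)$.
Such a relation transfers quantitative ergodic estimates at the cost of the delay $\tau$, so one wants $\tau$ to be small.
The pair $(\Lambda_\sigma,\Lambda_\sigma^*)$ has the warm-up time
\[
t_\sigma=\log(1+1/\sigma).
\]

Thirdly, both generators have spectrum $\{0,-1,-2,\dots\}$.
We write $\|K\|_n$ for the $L^2$-norm of a gateway restricted to the eigenspace of $-n$.
This is its largest canonical correlation in degree $n$.
One has $\|\Lambda_\sigma\|_n=c^{n/2}$.

\subsection{A gateway in one variable}\label{s:one}
It is natural to guess that every forward gateway is $\Lambda'_\sigma$ composed with further intertwining kernels, which would give $\|K\|_n\le c^{n/2}$.
A one-variable computation shows that the guess is wrong.

Let $z$ and $w$ be related by
\begin{equation}\label{e:zw}
\sigma(1-z)=\frac{w}{1-w},\qquad\text{that is,}\qquad w=\frac{c(1-z)}{1-cz}.
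\end{equation}
For $a>0$, the monic Laguerre polynomials $\ell_n^a$ and the Meixner polynomials $\bl_n^a$ are given by the expansions at $w=0$
\begin{equation}\label{e:gf}
e^{-rw/(1-w)}=(1-w)^a\sum_{n\ge0}\ell_n^a(r)\frac{(-w)^n}{n!},\qquad
z^k=(1-w)^a\sum_{n\ge0}\bl_n^a(k)\frac{(-w)^n}{n!}.
\end{equation}
They are the eigenfunctions of the one-particle processes with $\theta\alpha=a$, which we call the processes of shape $a$.
By \eqref{e:gf}, the mean of $\bl_n^a$ under the Poisson law with parameter $\sigma r$ is $\ell_n^a(r)$.

With $H_k$ the Hermite polynomials, put
\[
U(r,k)=\sqrt{1-c^2}\;e^{-2\sigma r}\,\frac{c^k}{2^kk!}\,H_k\big(\sqrt{(1+2\sigma)r}\,\big)^2,
\qquad s_*=\frac2{1+c}.
\]
Mehler's formula $\sum_kH_k(u)^2\zeta^k/(2^kk!)=(1-\zeta^2)^{-1/2}e^{2u^2\zeta/(1+\zeta)}$ gives
\begin{equation}\label{e:Ugf}
\begin{split}
\sum_{k\ge0}U(r,k)z^k
&=\sqrt{\frac{1-c^2}{1-c^2z^2}}\exp\Big(-2\sigma r\frac{1-z}{1+cz}\Big)\\
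&=\frac{1-w}{\sqrt{1-s_*w}}\exp\Big(-\frac{rs_*w}{1-s_*w}\Big).
\end{split}
\end{equation}
Thus $U$ is a Markov kernel, and comparison with \eqref{e:gf} yields
\begin{equation}\label{e:U}
U\bl_n^{1}=s_*^n\,\ell_n^{1/2}.
\end{equation}
So $U$ is a gateway from shape $1/2$ to shape $1$ (by Proposition~\ref{p:semigroup}), and $s_*>1$.
We do not claim this kernel as new.
It is the link between position and occupation number of a thermal harmonic oscillator; compare \cite{Bia95,CFL00}.
We shall prove that the factor $s_*$ is the largest possible, in any dimension.

\subsection{Main results}
In all statements, $N,N'\ge1$ and $\theta,\alpha,\theta',\alpha',\sigma>0$ are arbitrary unless a restriction is stated.

\begin{theorem}\label{t:exist}
A faithful forward gateway exists if and only if $N\le N'$, and a faithful backward gateway exists if and only if $N\ge N'$.
They can be chosen Feller and, when $N=N'$, adjoint to each other.
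\end{theorem}

For example, a Laguerre process at any temperature is linked faithfully, in both directions, to the determinantal chain with $\theta'=1$.
The kernels are given by explicit series.
They are not built from the canonical intertwiners between Dunkl operators of different multiplicities, which may fail to be positive \cite{RoV}.

Interweaving is far more restrictive.
We call a deterministic kernel $\Phi f=f\circ\varphi$ from $W^N$ to $W^{N'}$ an \emph{isomorphism} in the following two cases:
\begin{itemize}
\item[(I)] $(N',\theta',\alpha')=(N,\theta,\alpha)$, and $\varphi$ is the identity;
\item[(II)] $N=N'=2$, $\theta'=\theta\alpha-\frac12$, $\theta=\theta'\alpha'-\frac12$, and
\[
\varphi(x)=\Big(\tfrac12(\sqrt{x_1}+\sqrt{x_2})^2,\ \tfrac12(\sqrt{x_1}-\sqrt{x_2})^2\Big).
\]
\end{itemize}
Case (II) exchanges the long and short roots of the root system $B_2$.

\begin{theorem}\label{t:rigid}
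Let $N\ge2$.
A forward gateway $K$ and a backward gateway $J$ satisfy $KJ=\sT_\tau$ if and only if
\begin{equation}\label{e:class}
K=\sT_\xi\,\Phi\,\Lambda'_\sigma,\qquad
J=\Lambda'^{*}_\sigma\,\Phi^{-1}\,\sT_{\tilde\xi},\qquad
\tau\overset{d}{=}t_\sigma+\xi+\tilde\xi
\end{equation}
for an isomorphism $\Phi$ and independent $[0,\infty)$-valued random variables $\xi,\tilde\xi$.
In this case $JK=\bT'_\tau$ as well.
\end{theorem}

In particular, $\tau\ge t_\sigma$ almost surely, and the kernels in \eqref{e:KS} are, up to isomorphism, the only pair with $\tau=t_\sigma$.
When $N=N'\ge2$ and neither (I) nor (II) applies, the two processes have the same spectrum with the same multiplicities and are linked faithfully in both directions, yet they do not interweave.
This contrasts with one-particle Laguerre processes, which interweave whatever their shapes \cite[Section 3.1]{MiP21}.

The last theorem applies to every gateway.
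Put
\[
\kappa=s_*\sqrt c=\frac{2\sqrt{\sigma(1+\sigma)}}{1+2\sigma}\in(\sqrt c,1),
\qquad
\beta_n(a,a')=\frac{(a\wedge a')_n}{(a\vee a')_n},
\]
where $(a)_n$ is the shifted factorial.

\begin{theorem}\label{t:bound}
Every forward or backward gateway satisfies $\|K\|_n\le\kappa^n$ for all $n$.
For every choice of the parameters, there is a forward gateway with
\begin{equation}\label{e:sharp}
\|K\|_n^2=\kappa^{2n}\beta_n(b,\tfrac12)\,\beta_n(\tfrac12,1)\,\beta_n(1,b').
\end{equation}
In particular $\|K\|_n^{1/n}\to\kappa$ for this gateway, so that $\kappa$ is optimal.
\end{theorem}

Koudou \cite{Kou96} showed that $(t^n)_{n\ge0}$, $0\le t\le\sqrt c$, are Lancaster sequences for gamma and negative binomial margins of equal shape.
Letac \cite[Section 3]{Let08} conjectured that they are all the extreme points of the compact convex set of such sequences.
By the Krein--Milman theorem, every Lancaster sequence would then be bounded by $c^{n/2}$.
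For $N=N'=1$ and $b=b'$, the law $\sm(dx)K(x,\lambda)$ from \eqref{e:sharp} violates this bound.
Hence this case of the conjecture is false for every shape and every $c$.

Theorem~\ref{t:bound} also gives the optimal warm-up time for one particle, and shows that the assumption $N\ge2$ in Theorem~\ref{t:rigid} cannot be dropped.

\begin{corollary}\label{c:one}
Let $N=1$.
Every interweaving relation satisfies $\tau\ge-2\log\kappa$ almost surely.
For all values of the other parameters, there is one with $\operatorname{ess\,inf}\tau=-2\log\kappa<t_\sigma$.
\end{corollary}

We do not obtain a description of all extreme gateways, even for $N=N'=1$.

The proofs of Theorems~\ref{t:rigid} and~\ref{t:bound} rest on the symbol of a gateway, which is its action on the leading terms of polynomials.
Symbols are positive operators, and a positive operator of this kind with a positive inverse, up to a scalar in each degree, is severely constrained by the shape of the Weyl chamber.

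\subsection{Organisation of the paper}
Section~\ref{s:2} recalls the transforms of \cite{KaS26} and draws some consequences.
Theorem~\ref{t:exist} is proved in Section~\ref{s:3}.
Section~\ref{s:4} studies symbols.
They are used in Section~\ref{s:5} to prove Theorem~\ref{t:rigid}, and in Section~\ref{s:6} to prove Theorem~\ref{t:bound} and Corollary~\ref{c:one}.

\section{Preliminaries on Laguerre and Meixner processes}\label{s:2}

\subsection{Eigenfunctions and transforms}
Let $\Sy=\bigoplus_n\Sy_n$ be the graded algebra of real symmetric polynomials in $N$ variables.
It is freely generated by the power sums $p_1,\dots,p_N$.
Put $e_2=(p_1^2-p_2)/2$ and $\Gamma(f,g)=\sum_ix_i\,\partial_if\,\partial_ig$.
The operator $B$ maps $\Sy_n$ to $\Sy_{n-1}$, and
\begin{gather}
B(fg)=fBg+gBf+2\Gamma(f,g),\qquad \Gamma(p_1,g)=Eg,\qquad Bp_1=b,\label{e:Gamma}\\
Bp_2=2\Big(1+\frac bN+\theta(N-1)\Big)p_1,\qquad Be_2=\theta(N-1)(\alpha+N-2)p_1.\label{e:Bp2}
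\end{gather}
Since $B-E=-e^{-B}Ee^{B}$ on $\Sy$, the eigenspace of $B-E$ for $-n$ is $\sH_n=e^{-B}\Sy_n$.
It is spanned by the multivariate Laguerre polynomials of degree $n$.

By a polynomial on $W^N$ we mean an element of $\Sy$, and by a polynomial on $\PP_N$ a function $p(\cdot+\theta\delta)$ with $p\in\Sy$.
Let $\bH_n$ be the span of the multivariate Meixner polynomials of degree $n$ from \cite{KaS26}.
We call a Markov kernel $K$ between two of our state spaces \emph{tame} if, for each $\ep>0$, there are $\eta,A>0$ with $Ke^{\eta|\cdot|}\le Ae^{\ep|\cdot|}$.
Compositions of tame kernels are tame.

The following facts are proved in \cite{KaS26} for all $\theta>0$; see Propositions 3.1, 5.4 and 5.7, Lemmas 5.6 and 5.9, and Sections 5.2--5.3 there.

\begin{lemma}[\cite{KaS26}]\label{l:KS}
Let $\theta,\alpha,\sigma>0$.
\begin{itemize}
\item[(i)] The Meixner process does not explode. It is reversible with respect to $\bmm$, its only invariant distribution.
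\item[(ii)] The polynomials on $\PP_N$ of degree at most $n$ form the space $\bH_0\oplus\dots\oplus\bH_n$, and $\bT_t=e^{-nt}$ on $\bH_n$.
\item[(iii)] The maps $\Lambda_\sigma:\bH_n\to\sH_n$ and $\Lambda_\sigma^*:\sH_n\to\bH_n$ are bijective, and $\Lambda_\sigma\Lambda_\sigma^*=c^n$ on $\sH_n$.
\item[(iv)] We have $\Lambda_\sigma[P_\mu^{\mathrm{ip}}(\cdot+\theta\delta)]=\sigma^{|\mu|}P_\mu$. Here $P_\mu$ is the monic Jack polynomial, and $P^{\mathrm{ip}}_\mu\in\Sy$ has leading homogeneous part $P_\mu$ and vanishes at $\lambda+\theta\delta$ whenever $|\lambda|\le|\mu|$, $\lambda\ne\mu$.
\item[(v)] The Markov kernels $\Lambda_\sigma,\Lambda_\sigma^*$ are tame and Feller, and $\Lambda_\sigma$ is faithful.
\end{itemize}
\end{lemma}

By (iii) and (iv), for $p\in\Sy_n$ we have, modulo polynomials of lower degree,
\begin{equation}\label{e:top}
\Lambda_\sigma[p(\cdot+\theta\delta)]\equiv\sigma^np,\qquad
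\Lambda^*_\sigma p\equiv(1+\sigma)^{-n}p(\cdot+\theta\delta).
\end{equation}

We also use the standard determinacy theorem, transferred to the Weyl chamber by symmetrisation.

\begin{lemma}[\cite{deJ03}]\label{l:moment}
Let $\mu$ be a finite measure on $W^N$ or $\PP_N$ with $\int e^{\eta|\cdot|}d\mu<\infty$ for some $\eta>0$.
Then no other finite measure gives the same integrals to all polynomials, and the polynomials are dense in $L^2(\mu)$.
\end{lemma}

The self-adjoint operators $\Lambda_\sigma\Lambda_\sigma^*$ and $\Lambda_\sigma^*\Lambda_\sigma$ act on $\sH_n$ and $\bH_n$ by the distinct scalars $c^n$.
We therefore have orthogonal decompositions $L^2(\sm)=\bigoplus_n\sH_n$ and $L^2(\bmm)=\bigoplus_n\bH_n$, and $c^{-n/2}\Lambda_\sigma:\bH_n\to\sH_n$ is unitary.

\subsection{Semigroups and gateways}
The next proposition follows from Lemma~\ref{l:KS} by the moment method of \cite{RaS18,KaS26}.
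Formula \eqref{e:T} is the transition kernel of \cite{BaF97}; analogous factorisations for $N=1$ or $\theta=1$ appear in \cite{MiP19,Ass19b}.

\begin{proposition}\label{p:semigroup}
Let $\theta,\alpha>0$. Put $\sT_0=I$ and
\begin{equation}\label{e:T}
\sT_t=\Lambda_s\Lambda_s^*,\qquad s=\frac1{e^t-1},\quad t>0.
\end{equation}
\begin{itemize}
\item[(i)] This is the unique Markov semigroup with $\sT_t=e^{-nt}$ on each $\sH_n$. It is reversible with respect to $\sm$, its only invariant distribution, and $\sT_t(x,\cdot)\ll\sm$ for $t>0$.
\item[(ii)] Consider two Laguerre or Meixner processes, at least one of them Laguerre. A tame kernel that maps the $n$-th eigenspace of one into that of the other, for every $n$, intertwines them.
\end{itemize}
In particular, \eqref{e:KS} holds for all $\theta>0$. Moreover, $\Lambda_\sigma\Lambda_\sigma^*=\sT_{t_\sigma}$ and $\Lambda_\sigma^*\Lambda_\sigma=\bT_{t_\sigma}$.
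\begin{proof}
By Lemma~\ref{l:KS}, $\sT_t$ is tame and acts on $\sH_n$ as $(s/(1+s))^n=e^{-nt}$.
Lemma~\ref{l:moment} gives the semigroup property and uniqueness.
Reversibility and absolute continuity follow from the definition of $\Lambda_s^*$.
Keeping only the term $\lambda=0$ in \eqref{e:T}, we get
\[
\sT_t(x,dy)\ge(1+s)^be^{-s(|x|+|y|)}\sm(dy).
\]
Hence $\sT_t(x,\cdot)\to\sm$ in total variation as $t\to\infty$, which completes (i).

In (ii), the kernels $T_tK$ and $KT'_t$ agree on polynomials, and one of them is tame.
They are equal by Lemma~\ref{l:moment}.
The same argument gives $\Lambda_\sigma^*\Lambda_\sigma=\bT_{t_\sigma}$.
\end{proof}
\end{proposition}

We call $K:L^2(\bmm')\to L^2(\sm)$ a \emph{link} if it is a positivity preserving contraction with $K1=1$ and $K\bH'_n\subset\sH_n$ for all $n$.
Its adjoint $K^*$ then has the corresponding properties.
As $\sm$ has full support, a link sends a non-negative polynomial to a polynomial that is non-negative on all of $W^N$.

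\begin{lemma}\label{l:link}
If $K$ and $J$ are forward and backward gateways, then $K$ and $J^*$ are links.
A gateway is determined, as a kernel, by its action on $L^2$.
\begin{proof}
Uniqueness of invariant distributions gives $\sm K=\bmm'$ and $\bmm'J=\sm$.
So $K$ and $J$ are contractions on $L^2$, and by \eqref{e:gate} they respect the eigenspaces.

The last claim is clear for $J$, since $\bmm'$ charges every point.
For bounded $f$ and every $x$, we have
\[
Kf(x)=\lim_{t\downarrow0}K\bT'_tf(x)=\lim_{t\downarrow0}\sT_tKf(x).
\]
The right-hand side depends only on the class of $Kf$ in $L^2(\sm)$.
\end{proof}
\end{lemma}

\subsection{Radial and angular parts}
Let $\Sigma=\{x\in W^N\,;\,|x|=1\}$, with supremum norm $\|\cdot\|_\Sigma$.
Under $\sm$, the radius $|x|$ has the gamma law of shape $b$ and is independent of $x/|x|$.
We denote the law of $x/|x|$ by $\pi$.
Let $I_N$ be the set of partitions with all parts in $\{2,\dots,N\}$, including $\emptyset$.
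Define an inner product on $\Sy$ by
\[
[p,q]=\int(e^{-B}p)(e^{-B}q)\,d\sm .
\]
The following is the usual decomposition into generalised spherical harmonics; see \cite{DuX14}.

\begin{lemma}\label{l:harm}
If $h\in\Sy_l$ and $Bh=0$, then
\begin{equation}\label{e:Bh}
B(hp_1^k)=k(b+2l+k-1)hp_1^{k-1},\qquad e^{-B}(hp_1^k)=h\,\ell_k^{b+2l}(p_1).
\end{equation}
There are $h_j\in\Sy_{|j|}\cap\ker B$, $j\in I_N$, orthonormal in $L^2(\pi)$ and with $h_\emptyset=1$, such that the $h_jp_1^k$ form an orthogonal basis of $(\Sy,[\cdot,\cdot])$.
Furthermore,
\begin{equation}\label{e:Fischer}
[h_jp_1^k,h_jp_1^k]=k!\,(b)_{2|j|+k},\qquad [p_1p,q]=[p,Bq]\quad(p,q\in\Sy).
\end{equation}
\begin{proof}
The first formula in \eqref{e:Bh} follows from \eqref{e:Gamma}.
It implies the second, because $\ell_k^a=\exp(-r\partial_r^2-a\partial_r)r^k$.

Put $Y_l=\Sy_l\cap\ker B$.
If $\Sy_{n-1}=\bigoplus_lp_1^{n-1-l}Y_l$, then $B$ maps $p_1\Sy_{n-1}$ bijectively onto $\Sy_{n-1}$ by \eqref{e:Bh}, so that $\Sy_n=Y_n\oplus p_1\Sy_{n-1}$.
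By induction this holds for all $n$, and $\dim Y_l=\#\{j\in I_N\,;\,|j|=l\}$.
The spaces $Y_l\subset\sH_l$ are mutually orthogonal in $L^2(\sm)$, hence in $L^2(\pi)$ by homogeneity.
Choose an orthonormal basis of each.
The $\ell_k^a$ are orthogonal for the gamma law of shape $a$, with squared norms $k!(a)_k$.
This gives the orthogonality and the first formula in \eqref{e:Fischer}.
The second is checked on the basis using \eqref{e:Bh}.
\end{proof}
\end{lemma}

We abbreviate $\ell_n^b(|\cdot|)$ and $\bl_n^b(|\cdot|)$ to $\ell_n^b$ and $\bl_n^b$.
Under $\Lambda_\sigma(x,\cdot)$, the size $|\lambda|$ is Poisson with parameter $\sigma|x|$.
Hence
\begin{equation}\label{e:radial}
\Lambda_\sigma\bl_n^b=\ell_n^b\in\sH_n,\qquad \bl_n^b\in\bH_n,\qquad
\|\ell_n^b\|^2=c^n\|\bl_n^b\|^2=n!\,(b)_n .
\end{equation}

\section{Faithful gateways}\label{s:3}

\subsection{Kernels between two Laguerre processes}
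We change the radius by the beta and gamma kernels used for one particle in \cite[Section 3.1]{MiP21}.
At the same time we change the angle, by a kernel that depends on the ratio of the two radii.

\begin{proposition}\label{p:V}
There are mutually adjoint tame Feller kernels $V:W^N\dashrightarrow W^{N'}$ and $V^*:W^{N'}\dashrightarrow W^N$ such that $V\sH'_n\subset\sH_n$, $V^*\sH_n\subset\sH'_n$ and
\begin{equation}\label{e:Vrad}
V\ell_n^{b'}=\frac{(b\wedge b')_n}{(b)_n}\ell_n^b,\qquad V^*\ell_n^{b}=\frac{(b\wedge b')_n}{(b')_n}\ell_n^{b'}.
\end{equation}
The kernel $V$ is faithful if $N\le N'$, and $V^*$ is faithful if $N\ge N'$.
\begin{proof}
The statement is symmetric, so we assume $b\ge b'$.
Let $I=I_N\cap I_{N'}$ and $\ep_\emptyset=1$.
Choose $\ep_j>0$ with $\sum_{j\in I\setminus\{\emptyset\}}\ep_j\|h_j\|_\Sigma\|h'_j\|_{\Sigma'}\le1$, and set
\[
\chi(s,\omega,\omega')=\sum_{j\in I}\ep_js^{|j|}h_j(\omega)h'_j(\omega'),
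\qquad(s,\omega,\omega')\in[0,1]\times\Sigma\times\Sigma'.
\]
This function is continuous, takes values in $[0,2]$, and has integral $1$ with respect to either $\pi$ or $\pi'$.
Let $S$ have the beta law with parameters $(b',b-b')$ and $G$ the gamma law of shape $b-b'$.
Define
\begin{align*}
Vf(r\omega)&=\E\int f(Sr\omega')\,\chi(S,\omega,\omega')\,\pi'(d\omega'),\\
V^*f(r\omega')&=\E\int f((r+G)\omega)\,\chi\Big(\frac r{r+G},\omega,\omega'\Big)\pi(d\omega).
\end{align*}
If $b=b'$, we take $S=1$, $G=0$ and $r/(r+G)=1$.
Both formulae are unambiguous at $r=0$; for $V^*$ with $b>b'$ this uses $\chi(0,\cdot,\cdot)=1$.
They define tame Markov kernels, which are Feller by dominated convergence.
If $R$ is gamma of shape $b$ and independent of $S$, then $SR$ and $(1-S)R$ are independent gamma variables of shapes $b'$ and $b-b'$.
This gives $\sm(dx)V(x,dy)=\sm'(dy)V^*(y,dx)$.

For $j\in I$ and a function $g$ of one variable, orthonormality yields
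\begin{align}
V[h'_j\,g(p_1)](x)&=\ep_jh_j(x)\,\E[S^{2|j|}g(S|x|)],\label{e:V1}\\
V^*[h_j\,g(p_1)](y)&=\ep_jh'_j(y)\,\E[g(|y|+G)].\label{e:V2}
\end{align}
The left-hand sides vanish for $j\notin I$.
In particular,
\[
V(h'_jp_1^k)=\ep_j\frac{(b')_{2|j|+k}}{(b)_{2|j|+k}}\,h_jp_1^k\qquad(j\in I).
\]
Thus $V$ preserves the grading, and \eqref{e:Bh} shows that $BV=VB'$.
Hence $V\sH'_n\subset\sH_n$.
By \eqref{e:V2}, $V^*$ maps polynomials to polynomials, so adjointness gives $V^*\sH_n\subset\sH'_n$.
Both kernels preserve radial functions, and comparing leading coefficients gives \eqref{e:Vrad}.

Let $N\le N'$, so that $I=I_N$, and suppose that $\mu V=0$.
For $u\in\R$, take $g(r)=r^{\mathrm{i}u-|j|}1_{\{r>0\}}$ in \eqref{e:V1}; the test function is then bounded.
The number $\E[S^{|j|+\mathrm{i}u}]$ is a quotient of gamma functions and does not vanish.
Therefore
\[
\int_{x\ne0}h_j(x/|x|)\,|x|^{\mathrm{i}u}\,\mu(dx)=0\qquad(j\in I_N,\ u\in\R).
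\]
The $h_j$ span a dense subspace of $C(\Sigma)$, so uniqueness of Fourier transforms shows that $\mu$ vanishes off the origin.
Its total mass is zero, and so $\mu=0$.

Let $N\ge N'$, and suppose that $\mu V^*=0$.
Taking $g(r)=e^{-ur}$ in \eqref{e:V2}, we get $\int h'_j(y)e^{-u|y|}\mu(dy)=0$ for all $j\in I_{N'}$ and $u>0$.
Differentiating at $u=1$ shows that $e^{-|y|}\mu(dy)$ annihilates $\Sy'$.
Lemma~\ref{l:moment}, applied to its positive and negative parts, gives $\mu=0$.
\end{proof}
\end{proposition}

\subsection{Proof of Theorem~\ref{t:exist}}
We first check that $\Lambda_\sigma^*$ is faithful.
If $\mu\Lambda_\sigma^*=0$, then the series $\sum_\lambda\mu(\lambda)\Psi_\lambda(\sigma x)/\bmm(\lambda)$ converges absolutely and vanishes for almost every $x$.
On almost every ray it is then a power series in $|x|$ that vanishes identically.
So each homogeneous component is zero, and $\mu=0$ by the linear independence of the Jack polynomials.

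By Propositions~\ref{p:semigroup} and~\ref{p:V}, the kernels $K=V\Lambda'_\sigma$ and $J=\Lambda'^{*}_\sigma V^*$ are mutually adjoint Feller gateways.
The first is faithful if $N\le N'$, and the second if $N\ge N'$.

Conversely, let $N>N'$ and let $K$ be any forward gateway.
Since $\dim\sH_N>\dim\bH'_N$, some non-zero $g\in\sH_N$ is orthogonal to $K\bH'_N$.
By Lemma~\ref{l:link}, $g$ is orthogonal to the whole range of $K$.
Thus $(g\,\sm)K=0$, and $K$ is not faithful.
The argument for backward gateways with $N<N'$ is the same.
\qed

\section{Symbols of gateways}\label{s:4}

\subsection{Positivity}
Let $K$ be a link.
By Lemma~\ref{l:KS}, there is a unique linear map $C:\Sy'\to\Sy$ with
\[
K=C\Lambda'_\sigma\quad\text{on polynomials}.
\]
It sends $\sH'_n$ into $\sH_n$, but it need not preserve positivity.
Let $C^*$ be its adjoint, taken on each eigenspace, so that $K^*=\Lambda'^{*}_\sigma C^*$.
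The \emph{symbols} of $K$ are
\[
\hat C=e^{B}Ce^{-B'},\qquad \hat C^*=e^{B'}C^*e^{-B}.
\]
They preserve the grading and are adjoint for $[\cdot,\cdot]$ and $[\cdot,\cdot]'$.
For $p\in\Sy'_n$, the difference $Cp-\hat Cp$ has degree less than $n$, and likewise for $C^*$.

We say that a graded linear map $M:\Sy'\to\Sy$ is \emph{Markov} if, for each $x\in W^N$, there is a probability measure $M_x$ on $W^{N'}$ with $Mp(x)=\int p\,dM_x$ for all $p\in\Sy'$.
No regularity in $x$ is required.

The next lemma adapts the one-variable argument of Sarmanov and Bratoeva \cite{SaB67} and Tyan and Thomas \cite{TyT75}.
It uses Haviland's theorem \cite{Hav36}: if $F\subset\R^d$ is closed, then a linear functional on $\R[x_1,\dots,x_d]$ that is non-negative on all polynomials non-negative on $F$ is integration against a measure on $F$.

\begin{lemma}\label{l:symbol}
Both symbols of a link are Markov.
\begin{proof}
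Let $p\in\Sy'$, not necessarily homogeneous, be non-negative on $W^{N'}$.
Applying \eqref{e:top} to each homogeneous component, we obtain
\[
\hat Cp(x)=\lim_{R\to\infty}K\Big[p\Big(\frac{\cdot+\theta'\delta'}{\sigma R}\Big)\Big](Rx)\ge0\qquad(x\in W^N).
\]
Similarly, if $q\in\Sy$ is non-negative on $W^N$, then
\[
\hat C^*q(y)=\lim_{R\to\infty}K^*[q(\cdot/R)]\big(\lfloor(1+\sigma)Ry\rfloor\big)\ge0\qquad(y\in W^{N'}),
\]
where the integer part is taken coordinatewise.
Both symbols fix $1$.
Extend $p\mapsto\hat Cp(x)$ and $q\mapsto\hat C^*q(y)$ to all polynomials by symmetrisation, apply Haviland's theorem on the non-negative orthant, and order the coordinates.
\end{proof}
\end{lemma}

\subsection{Invertible symbols}

\begin{proposition}\label{p:inv}
Let $N\ge2$.
Suppose that $M:\Sy'\to\Sy$ and $\tilde M:\Sy\to\Sy'$ are Markov, and that $M\tilde M$ is a scalar $\phi_n\in(0,c^{-n}]$ on each $\Sy_n$.
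Then $N'=N$, and on $\Sy_n$ we have
\[
M=\E[S^n]\,\Phi,\qquad \tilde M=\E[\tilde S^n]\,\Phi^{-1}.
\]
Here $S,\tilde S$ are bounded non-negative random variables, and $\Phi$ is a graded algebra automorphism of $\Sy$ such that $\Phi p=p\circ\varphi$ on $\Sigma$ for some bijection $\varphi$ of $\Sigma$.
\begin{proof}
For $1\le k\le N$, let $\omega_k=(1/k,\dots,1/k,0,\dots,0)\in\Sigma$.

\emph{Step 1: $N'=N$.}
Counting dimensions gives $N'\ge N$.
For $n\le N$ we have $\dim\Sy'_n=\dim\Sy_n$.
In these degrees, $M$ is therefore a linear isomorphism between the cones of non-negative elements of $\Sy'_n$ and $\Sy_n$.

Assume that $N\ge3$.
A symmetric cubic form is non-negative on $W^N$ if and only if it is non-negative at $\omega_1,\dots,\omega_N$ \cite{CLR87}.
Indeed, take a minimiser on the simplex with the fewest non-zero coordinates.
When $x_i+x_j$ and the other coordinates are fixed, the form is affine in $x_ix_j$.
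If $x_i\ne x_j$ were both positive, this affine function would have an interior minimum and so be constant, and we could move to $x_ix_j=0$.

The values of $(p_1^3,p_1p_2,p_3)$ at $\omega_k$ are $(1,k^{-1},k^{-2})$, and these points lie on a parabola.
So the non-negative cone in $\Sy_3$ has exactly $N$ facets, while that in $\Sy'_3$ has $N'$.
Hence $N=N'$.

Assume that $N=2<N'$.
The extreme rays of the non-negative cone in $\Sy_2$ are generated by $p_1^2-p_2$ and $Np_2-p_1^2$.
Their zero sets are the rays through $\omega_1$ and $\omega_N$; let $Z$ be the union of these two rays, and define $Z'\subset W^{N'}$ likewise.
Since $M$ and $\tilde M$ match extreme rays, we have $M_x(Z')=1$ for $x\in Z$ and $\tilde M_y(Z)=1$ for $y\in Z'$.
The cubic
\[
q(y)=\sum_{i<j}(y_i-y_j)^2(|y|-y_i-y_j)
\]
is non-negative on $W^{N'}$ and vanishes on $Z'$.
The term $(i,j)=(1,N')$ shows that it vanishes nowhere else.
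Now $Mq\in\Sy_3=p_1\Sy_2$ vanishes on $Z$, so $Mq=0$.
Hence $M_x(Z')=1$ for \emph{every} $x$.
For $f=x_1x_2(x_1-x_2)^2$, the polynomial $\tilde Mf$ vanishes on $Z'$.
This gives $\phi_4f=M\tilde Mf=0$, a contradiction.

Thus $N=N'$.
Consequently $\tilde MM=\phi_n$ on $\Sy_n$, and the roles of $M$ and $\tilde M$ are symmetric.
Put $m_n=Mp_1^n$ and $\tilde m_n=\tilde Mp_1^n$.
Both $m_1$ and $\tilde m_1$ are positive multiples of $p_1$.

\emph{Step 2: rays are sent to rays.}
Fix $\omega\in\Sigma$.
The form
\[
q=\sum_{k=2}^N\big(p_k-p_k(\omega)p_1^k\big)^2p_1^{2N-2k}
\]
is non-negative, and its zero set in $W^N$ is the ray through $\omega$.
We have $\int\tilde Mq\,dM_\omega=\phi_{2N}q(\omega)=0$, and $M_\omega$ is not concentrated at the origin.
By homogeneity, there is $\varphi(\omega)\in\Sigma$ with $\tilde Mq(\varphi(\omega))=0$.
Then $\tilde M_{\varphi(\omega)}$ is carried by the ray through $\omega$.
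For $g\in\Sy_n$ it follows that
\[
\phi_ng(\varphi(\omega))=\tilde MMg(\varphi(\omega))=\tilde m_n(\varphi(\omega))\,Mg(\omega).
\]
Comparing with the case $g=p_1^n$, we find that $m_n(\omega)>0$ and
\begin{equation}\label{e:ray}
Mg(\omega)=m_n(\omega)\,g(\varphi(\omega))\qquad(g\in\Sy_n,\ \omega\in\Sigma).
\end{equation}

\emph{Step 3: $m_n$ is constant on $\Sigma$.}
For $g\in\Sy_2$, \eqref{e:ray} and homogeneity give the polynomial identity
\[
m_2^k\,M(g^k)=m_{2k}\,(Mg)^k .
\]
As $M\Sy_2=\Sy_2$, the polynomial $m_2^k$ divides both $m_{2k}p_1^{2k}$ and $m_{2k}p_2^k$ in $\R[p_1,\dots,p_N]$.
It therefore divides $m_{2k}$.
The degrees agree, so $m_{2k}=a_km_2^k$ for constants $a_k$.

Let $S_\omega$ have the law of $|y|$ under $M_\omega$, so that $\E[S_\omega^n]=m_n(\omega)$.
Write $\tilde m_1=dp_1$ with $d>0$.
Jensen's inequality gives $\tilde m_n\ge d^np_1^n$.
Applying $M$, we get $d^nm_n(\omega)\le\phi_n\le c^{-n}$, so $S_\omega$ is bounded.
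The bounded variable $S_\omega^2/m_2(\omega)$ has moments $a_k$, so its law does not depend on $\omega$.
Since $\E[S_\omega]=m_1(\omega)$ is a positive constant, $m_2$ is constant on $\Sigma$.
Hence all the $S_\omega$ have the law of one variable $S$.

By \eqref{e:ray}, the graded bijection $\Phi$ given by $M/\E[S^n]$ on $\Sy_n$ acts on $\Sigma$ by composition with $\varphi$.
So it is multiplicative and fixes $p_1$.
In the same way, $\tilde M=\E[\tilde S^n]\tilde\Phi$ with an associated map $\tilde\varphi$.
The product $\Phi\tilde\Phi$ is a scalar on $\Sy_n$ and fixes $p_1^n$.
Thus $\tilde\Phi=\Phi^{-1}$, and $\tilde\varphi=\varphi^{-1}$ because $\Sy$ separates the points of $\Sigma$.
\end{proof}
\end{proposition}

\section{Classification of interweaving relations}\label{s:5}

\subsection{Isomorphisms and delays}
Every isomorphism satisfies $B\Phi=\Phi B'$.
To see this in case (II), use the coordinates $u_i=\sqrt{x_i}$, in which
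\[
4B=\nabla^2+\nabla\log\big[(2u_1u_2)^{2\theta\alpha-1}(u_1^2-u_2^2)^{2\theta}\big]\cdot\nabla .
\]
The map $\varphi$ becomes the orthogonal involution $u\mapsto(u_1+u_2,u_1-u_2)/\sqrt2$, which exchanges $2u_1u_2$ and $u_1^2-u_2^2$.
On $\Sy$ it acts by $p_1\mapsto p_1$ and $p_2\mapsto\frac32p_1^2-p_2$.
By Proposition~\ref{p:semigroup}, an isomorphism thus satisfies $\sT_t\Phi=\Phi\sT'_t$ and $\sm\Phi=\sm'$, and it is unitary on $L^2$.

\begin{lemma}\label{l:iso}
Let $N=N'\ge2$, and let $\Phi$ be an automorphism as in Proposition~\ref{p:inv}.
Suppose that $[\Phi p,\Phi q]=\gamma_n[p,q]'$ on each $\Sy_n$, with $\gamma_n>0$.
Then $\Phi$ is an isomorphism of type (I) or (II).
\begin{proof}
For $p\in\Sy_{n-1}$ and $q\in\Sy_n$, \eqref{e:Fischer} gives
\[
[\Phi p,B\Phi q]=[\Phi(p_1p),\Phi q]=\gamma_n[p,B'q]'=d_n[\Phi p,\Phi B'q],
\qquad d_n=\frac{\gamma_n}{\gamma_{n-1}}.
\]
So $B\Phi=d_n\Phi B'$ on $\Sy_n$.
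Take $0\ne h\in\Sy_2$ with $B'h=0$; then $B\Phi h=0$.
Evaluating on $p_1^n$ and on $hp_1$ by \eqref{e:Bh}, we obtain
\[
b+n-1=d_n(b'+n-1),\qquad b+4=d_3(b'+4).
\]
The case $n=3$ gives $d_3=1$ and $b=b'$, and then $d_n=1$ for all $n$.
Hence $B\Phi=\Phi B'$, and \eqref{e:Gamma} yields $\Phi\Gamma(f,g)=\Gamma(\Phi f,\Phi g)$.

On $\Sigma$, the function $\Phi p_2$ is affine in $p_2$ and has the same range $[1/N,1]$.
Therefore
\[
\Phi p_2=p_2\qquad\text{or}\qquad\Phi p_2=vp_1^2-p_2,\quad v=1+1/N .
\]
In the first case, $\Gamma(p_2,p_k)=2kp_{k+1}$ shows that $\Phi$ fixes every $p_k$.
Then $B=B'$, and \eqref{e:Bp2} with $b=b'$ gives $\theta=\theta'$ and $\alpha=\alpha'$.

In the second case,
\[
\Phi p_3=\tfrac14\Gamma(\Phi p_2,\Phi p_2)=p_3-2vp_1p_2+v^2p_1^3 .
\]
It follows that $\Phi$ fixes $p_1p_3-p_2^2=\sum_{i<j}x_ix_j(x_i-x_j)^2$, whose zeros in $\Sigma$ are $\omega_1,\dots,\omega_N$.
Thus $\varphi(\omega_2)=\omega_k$ for some $k$.
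Evaluating $p_2$ gives $1/k=1/2+1/N$, which forces $N=2$.
The identity $B\Phi p_2=\Phi B'p_2$ now reads $\theta+\theta'=(b-1)/2$.
Since $b=2\theta\alpha+2\theta$ and $b=b'=2\theta'\alpha'+2\theta'$, we are in case (II).
\end{proof}
\end{lemma}

The next lemma rules out factors such as $s_*^n$ in \eqref{e:U}.
The idea is to send one particle to infinity and to watch the others leave the origin.

\begin{lemma}\label{l:delay}
Let $N\ge2$, and let $C$ act on each $\sH_n$ as a scalar $\rho_n$.
If $C\Lambda_\sigma$ sends non-negative polynomials to non-negative polynomials, then $\rho_{n+1}\le\rho_n$ for all $n\ge1$.
\begin{proof}
Let $f(\lambda)=\sum_{i<j}(\lambda_i+\theta)\lambda_j\ge0$.
It differs from $e_2(\lambda+\theta\delta)$ by an affine function of $|\lambda|$, and it vanishes on partitions with at most one row.
So $f=P^{\mathrm{ip}}_{(1,1)}(\cdot+\theta\delta)$, and $\Lambda_\sigma f=\sigma^2e_2$ by Lemma~\ref{l:KS}(iv).
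Equivalently, $\sum_{|\lambda|=m}f(\lambda)\Psi_\lambda=e_2p_1^{m-2}/(m-2)!$ for $m\ge2$.
Hence, for $k\ge0$,
\[
\Lambda_\sigma(f\,|\cdot|^k)=\sigma^{k+2}e_2\,Q_k(p_1),
\]
where $Q_k$ is a monic polynomial of degree $k$.

For $p\in\Sy_n$, expanding $C=e^{-B}\hat Ce^B$ gives
\[
Cp=\rho_np+(\rho_{n-1}-\rho_n)Bp+(\text{terms of degree at most }n-2).
\]
At $x_R=(R,0,\dots,0)$ we have $e_2=0$.
By \eqref{e:Gamma} and \eqref{e:Bp2}, $B(e_2p_1^i)(x_R)=AR^{i+1}$ with $A=\theta(N-1)(\alpha+N-2)>0$.
Therefore, as $R\to\infty$,
\[
0\le C\Lambda_\sigma(f\,|\cdot|^k)(x_R)=\sigma^{k+2}A(\rho_{k+1}-\rho_{k+2})R^{k+1}+O(R^k).\qedhere
\]
\end{proof}
\end{lemma}

\subsection{Proof of Theorem~\ref{t:rigid}}
If \eqref{e:class} holds, then $KJ=\sT_\tau$ and $JK=\bT'_\tau$ follow from Proposition~\ref{p:semigroup} and $\sT_t\Phi=\Phi\sT'_t$.

Conversely, let $KJ=\sT_\tau$.
By Lemma~\ref{l:link}, we may write $K=C_1\Lambda'_\sigma$ and $J^*=C_2\Lambda'_\sigma$ on polynomials.
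Then $KJ=c^nC_1C_2^*$ on $\sH_n$.
Passing to symbols and taking adjoints, we obtain
\[
\hat C_1\hat C_2^*=\hat C_2\hat C_1^*=c^{-n}\E[e^{-n\tau}]\quad\text{on }\Sy_n .
\]
By Lemma~\ref{l:symbol}, Proposition~\ref{p:inv} applies to both products.
The first gives $N=N'$ and
\[
\hat C_1=\E[S^n]\,\Phi,\qquad\hat C_2^*=\E[\tilde S^n]\,\Phi^{-1}\quad\text{on }\Sy_n .
\]
The second shows that $\hat C_1^*$, like $\hat C_1$, is a positive multiple of an isometry of $(\Sy_n,\|\cdot\|_\Sigma)$.
So all eigenvalues of $\hat C_1\hat C_1^*$ on $\Sy_n$ have the same modulus.
This operator is positive definite for $[\cdot,\cdot]$, and is therefore a scalar.
Hence $\Phi$ satisfies the hypothesis of Lemma~\ref{l:iso} and is an isomorphism.

Since $B\Phi=\Phi B'$ and $\Phi$ is unitary, we conclude that
\[
K=\E[S^n]\,\Phi\Lambda'_\sigma,\qquad J^*=\E[\tilde S^n]\,\Phi\Lambda'_\sigma\quad\text{on }\bH'_n .
\]
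Lemma~\ref{l:delay}, applied to $\Phi^{-1}K$ and $\Phi^{-1}J^*$, shows that the moments of $S$ and $\tilde S$ are bounded.
Thus $S,\tilde S\le1$ almost surely.

Take $S$ and $\tilde S$ independent.
The bounded variables $cS\tilde S$ and $e^{-\tau}$ have the same moments, hence the same law.
In particular $S,\tilde S>0$ almost surely.
With $\xi=-\log S$ and $\tilde\xi=-\log\tilde S$, the operator identities in \eqref{e:class} hold on $L^2$.
By Lemma~\ref{l:link}, they hold as identities of kernels.
\qed

\section{The optimal bound for arbitrary gateways}\label{s:6}

\subsection{The radial part of a link}
For a link $K=C\Lambda'_\sigma$, put
\[
\rho_n=\int_\Sigma\hat Cp_1^n\,d\pi,\qquad\rho_n^*=\int_{\Sigma'}\hat C^*p_1^n\,d\pi'.
\]

\begin{lemma}\label{l:rho}
We have $\limsup_n\rho_n^{1/n}=\limsup_n(\rho^*_n)^{1/n}\le s_*$.
\begin{proof}
The number $\rho_n$ is the coefficient of $p_1^n$ when $\hat Cp_1^n$ is expanded in the basis of Lemma~\ref{l:harm}, and similarly for $\rho_n^*$.
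By \eqref{e:Fischer} and \eqref{e:radial},
\[
n!\,(b)_n\rho_n=n!\,(b')_n\rho_n^*=[\hat Cp_1^n,p_1^n]
=\langle K\bl_n^{b'},\ell_n^b\rangle\le c^{-n/2}n!\sqrt{(b)_n(b')_n}.
\]
So the two upper limits are equal and finite.
By Lemma~\ref{l:symbol} and Haviland's theorem, $\rho_n=\int s^n\nu(ds)$ for a probability measure $\nu$ on $[0,\infty)$, which must have compact support.
Put
\[
F(w)=\sum_{n\ge0}\frac{(b)_n}{n!}\rho_nw^n=\int(1-sw)^{-b}\nu(ds).
\]
The integral is analytic in a neighbourhood of $(-\infty,0]$.

By Haviland's theorem again, there is a non-negative integer-valued random variable $X$ with $\E[g(X)]=K[g(|\cdot|)](0)$ for all polynomials $g$.
Since $h_j(0)=0$ for $j\ne\emptyset$, \eqref{e:Bh} gives
\[
\E[\bl_n^{b'}(X)]=(e^{-B}\hat Cp_1^n)(0)=\rho_n\ell_n^b(0)=(-1)^n(b)_n\rho_n .
\]
By \eqref{e:gf}, we obtain the identity of formal power series in $z-1$
\begin{equation}\label{e:pgf}
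\sum_{m\ge0}\E\Big[\binom Xm\Big](z-1)^m=(1-w)^{b'}F(w).
\end{equation}

The substitution \eqref{e:zw} maps $z\in[1,1/c)$ to $w\in(-\infty,0]$, so the right-hand side is analytic along $[1,1/c)$.
The left-hand side has non-negative coefficients.
By Pringsheim's theorem, its radius of convergence is at least $1/c-1$.
Hence $\E[z^X]$ is finite for $1\le z<1/c$.
It is therefore analytic in the disc $|z|<1/c$, and it equals \eqref{e:pgf} near $z=1$.

As $cz=(c-w)/(1-w)$, this disc corresponds to the half-plane $\operatorname{Re}w<(1+c)/2$.
Thus $F(w)=(1-w)^{-b'}\E[z^X]$ extends analytically to $|w|<(1+c)/2=1/s_*$, which proves the lemma.
\end{proof}
\end{lemma}

\subsection{Proof of Theorem~\ref{t:bound}}
By Lemma~\ref{l:link}, it suffices to prove the upper bound for a link $K$.
Lemma~\ref{l:symbol} and Jensen's inequality give $(\hat Cp_1^n)^k\le\hat Cp_1^{nk}$ on $\Sigma$.
Since $\pi$ has full support, Lemma~\ref{l:rho} implies
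\[
\|\hat Cp_1^n\|_\Sigma=\lim_{k\to\infty}\|\hat Cp_1^n\|_{L^k(\pi)}\le\limsup_{k\to\infty}\rho_{nk}^{1/k}\le s_*^n .
\]
For $p\in\Sy'_n$ we have $|p|\le\|p\|_{\Sigma'}\,p_1^n$ on $W^{N'}$, and so $\|\hat Cp\|_\Sigma\le s_*^n\|p\|_{\Sigma'}$.
The same bound holds for $\hat C^*$.
The spectral radius of $\hat C\hat C^*$ on $\Sy_n$ is therefore at most $s_*^{2n}$.
This spectral radius is the squared $L^2$-norm of $C$ on $\sH'_n$.
Hence $\|K\|_n\le s_*^nc^{n/2}=\kappa^n$.

To attain \eqref{e:sharp}, we compose four tame kernels,
\[
K=VUL\Pi:\quad W^N\dashrightarrow W^1\dashrightarrow\PP_1\dashrightarrow\PP_1\dashrightarrow\PP_{N'},
\]
where the three intermediate processes have shapes $1/2$, $1$ and $b'$.
Each kernel respects the eigenspaces, and its norm is read off from \eqref{e:radial}.
\begin{itemize}
\item $V$ is the kernel of Proposition~\ref{p:V} whose target is the one-particle process of shape $1/2$. By \eqref{e:Vrad}, $\|V\|_n^2=\beta_n(b,\frac12)$.
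\item $U$ is the kernel of Section~\ref{s:one}. It is tame by \eqref{e:Ugf}, and $\|U\|_n^2=\kappa^{2n}\beta_n(\frac12,1)$ by \eqref{e:U}.
\item For $a\le a'$, let $L_{a,a'}$ add an independent negative binomial variable with generating function $(1-w)^{a'-a}$. By \eqref{e:gf}, $L_{a,a'}\bl_n^{a'}=\bl_n^a$. Take $L=L_{1,b'}$ if $b'\ge1$. Otherwise take the adjoint kernel of $L_{b',1}$, which is tame because it never increases the state. In both cases $\|L\|_n^2=\beta_n(1,b')$.
\item $\Pi(k,\cdot)$ is $\bmm'$ conditioned on $|\lambda|=k$. It acts as the orthogonal projection onto the functions of $|\lambda|$, which have the orthogonal basis $\{\bl_m^{b'}\}_{m\ge0}$. So $\Pi\bH'_n=\R\bl_n^{b'}$ and $\|\Pi\|_n=1$.
\end{itemize}
By Proposition~\ref{p:semigroup}(ii), $K$ is a gateway.
The intermediate eigenspaces are one-dimensional, so the four norms multiply, which gives \eqref{e:sharp}.
Finally, $\beta_n(a,a')$ is of order $n^{-|a-a'|}$, and therefore $\|K\|_n^{1/n}\to\kappa$.
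\qed

\subsection{Proof of Corollary~\ref{c:one}}
If $KJ=\sT_\tau$, then $\E[e^{-n\tau}]\le\|K\|_n\|J\|_n\le\kappa^{2n}$ for all $n$.
Hence $e^{-\tau}\le\kappa^2$ almost surely.

Now let $K$ be the gateway just constructed, and put $J(\lambda,dx)=K(x,\lambda)\sm(dx)/\bmm'(\lambda)$.
By reversibility, $J$ is a backward gateway.
Since $N=1$, each $\sH_n$ is one-dimensional, and $KJ$ acts on it as the number \eqref{e:sharp}.
Each $\beta_n(a,a')$ is the $n$-th moment of a beta variable, or of the constant $1$.
So \eqref{e:sharp} equals $\E[e^{-n\tau}]$, where $\tau=-\log(\kappa^2S_1S_2S_3)$ for three independent such variables.
Thus $KJ(x,\cdot)$ and $\sT_\tau(x,\cdot)$ have the same moments.
The latter measure has an exponential moment, because $\sT_te^{|\cdot|/2}(x)\le2^be^{|x|}$ for all $t$ by \eqref{e:T}.
Lemma~\ref{l:moment} gives $KJ=\sT_\tau$, and clearly $\operatorname{ess\,inf}\tau=-2\log\kappa$.
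\qed

\end{document}
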